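\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,times,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\bpsi}{\bar\psi}

\title{The Returning Matroid Secretary Is as Easy as Rank One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the returning secretary problem, each of $n$ candidates appears $k$ times, the $kn$ appearances are ordered at random, and the decision on a candidate is due by its last appearance. For $k=2$, Vardi showed that the best candidate can be hired with probability $0.76797\ldots$, and that this is optimal. For a general matroid constraint, the best known guarantee was half of the optimal weight.

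We show that the single-candidate constant is attainable in every matroid, for every $k\ge2$. The optimal guarantee is therefore $0.76797\ldots$ for $k=2$, and $1-(1+o(1))/\binom{2k}{k}$ for large $k$. Our algorithm only compares weights, and makes $O(n^3)$ independence queries on elements it has seen.

The same guarantee holds for all gross substitutes ($M^\natural$-concave) objectives, including edge-weighted bipartite matching when the edges may be fixed at the end. When edges must be fixed online, we raise the guarantee for $k=2$ from $0.5721$ to $0.61$, and show that the optimal loss is $\Theta(2^{-k})$. For $k\ge6$ this problem is strictly harder than the matroid problem.
\end{abstract}

\section{Introduction}

An employer in the classical secretary problem meets each candidate once and must answer on the spot. Vardi \cite{Var15} asked what is gained when candidates come back. In his model every candidate appears $k$ times, in a uniformly random order of all appearances, and can be hired until its last appearance. For $k=2$ this describes requests that enter and leave a system at random times. A single return raises the optimal probability of hiring the best candidate from $1/e$ to $0.76797\ldots$.

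Vardi also considered selecting a heavy independent set of a matroid in this model, and obtained half of the optimal weight. This leaves a gap between what is known for one secretary and what is known for a matroid. We close the gap for every $k\geq 2$.

\subsection{Our Results}

An algorithm has \emph{guarantee} $\gamma$ if its expected value is always at least $\gamma$ times the offline optimum. In the terminology of \cite{Var15}, it is $1/\gamma$-competitive. Let $\gamma_k$ be the limiting optimal success probability for a single secretary who appears $k$ times; Section~\ref{sec:one} gives a formula for it.

\begin{theorem}\label{thm:main}
For every $k\ge2$, the returning matroid secretary problem has an algorithm with guarantee $\gamma_k$ for all $n$ and all matroids. No algorithm has a larger constant guarantee, even in rank one. Moreover,
\[
\gamma_2=0.76797\ldots\qquad\text{and}\qquad
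\binom{2k}{k}^{-1}\le 1-\gamma_k\le\binom{2k}{k}^{-1}+2\binom{3k}{k}^{-1}.
\]
\end{theorem}

For $k=2$ the competitive ratio thus drops from $2$ to $1.3021\ldots$. The table compares our guarantees with the best earlier ones that we know of.

\begin{center}
\begin{tabular}{lll}
\hline
Problem & Earlier & This paper\\ \hline
Matroids, $k=2$ & $1/2$ \cite{Var15} & $0.76797\ldots$ (optimal)\\
Transversal matroids, $k=2$ & $0.5721-o(1)$ \cite{HW18} & $0.76797\ldots$ (optimal)\\
Matroids, any $k$ & $1-2^{1-k}$ \cite{HW18} & $\gamma_k=1-\Theta(\sqrt k\,4^{-k})$ (optimal)\\
Matching, $k=2$ & $0.5721-o(1)$ \cite{HW18} & $0.61$\\ \hline
\end{tabular}
\end{center}

The proof starts from a process that selects each element of the current greedy solution at a fixed, time-dependent rate, even if the element has already left. This process is easy to analyze, but it is not a legal algorithm. We show that a legal algorithm can reproduce its output exactly. The reason is a monotonicity property: making an unselected element arrive earlier can only make the past selections less likely.

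The argument extends to $M^\natural$-concave objectives (Theorem~\ref{thm:gs}). It cannot extend to matchings whose edges are fixed online (Theorem~\ref{thm:hard}). For that problem we determine the loss only up to a constant factor, and the optimal guarantee for $k=2$ remains open. We also show that, for $k=2$, a deterministic algorithm that does not know $n$ has guarantee $2/3$ in every matroid. Vardi proved this for one secretary.

\subsection{Related Work}

The single-secretary problem with $k=2$ was also solved by Garrod, Kubicki and Morayne \cite{GKM12}. The case of general $k$ was studied by Garrod \cite{Gar11} and by Bay\'on et al.\ \cite{BFG20}. We do not claim the constants $\gamma_k$ as new. The closest work on combinatorial constraints is by Hoefer and Wilhelmi \cite{HW18}. They obtained $1-2^{1-k}$ for general packing constraints with XOS objectives, and improved Vardi's bound of $9/16$ for matching.

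The matroid secretary problem without returns is due to Babaioff, Immorlica and Kleinberg \cite{BIK07}. Singla \cite{Sin26} recently gave the first constant guarantee. The optimal constant $1/e$ was then obtained for linear matroids \cite{ABHM26,BDLSV26}, and by Huang \cite{Hua26} for all matroids; see the merged paper \cite{ABH26}. For submodular objectives in that model, see \cite{ABHM26b}.

Our strategy follows Huang's: specify an offline random process, and match its law online with the help of auxiliary arrival times. The pairing of a move with its reverse appears in \cite{Sin26,Hua26}. Our reset step resembles the random deletions in Dynamic Thinning and its multilevel version \cite{CLW26,Joy26}.

\subsection{Comparison with Related Models}

The algorithms for $k=1$ do not give Theorem~\ref{thm:main}. Huang's process selects a subset of the optimum of an initial sample, so an optimal element is selected with probability at most the sampling fraction. For $k=2$, the optimal rule waits for only $47\%$ of the secretaries, yet succeeds with probability $0.76797\ldots$. We therefore use a different process, which contracts the selected elements as it goes. We must also control which elements are still present.

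The cited results for $k=1$ give the stronger, per-element form of guarantee, in which each optimal element is selected with the stated probability. Ours concern expected weight, as in \cite{Var15,HW18}. We do not know whether $\gamma_k$ is attainable per element.

\subsection{Paper Organization}

Section~\ref{sec:model} fixes the model. Section~\ref{sec:one} treats one secretary and proves the impossibility part of Theorem~\ref{thm:main}. Section~\ref{sec:matroid} gives the matroid algorithm, and Section~\ref{sec:matching} deals with matchings. Appendix~\ref{app:nowait} covers unknown $n$, and Appendix~\ref{app:large} estimates $\gamma_k$.

\section{Model and Preliminaries}\label{sec:model}

The input is a matroid with ground set $E$, rank function $r$ and nonnegative weights $w$. Ties between weights are broken by a fixed order of the labels. The algorithm knows $n=|E|$ and $k\ge2$. It learns a weight when the element first appears, and it can test the independence of sets of elements it has seen. It may select an element at any point from its first to its last appearance, provided the selected set stays independent. We write $\OPT$ for the optimal offline value.

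\paragraph{Time.}
The algorithm draws $kn$ independent uniform points of $[0,1]$ and attaches them, in increasing order, to the appearances. Every element then has $k$ independent uniform appearance times. Let $a_e$ and $b_e$ be the first and last of them, and put
\[
L_t=\{e:a_e\le t\},\qquad F(t)=1-(1-t)^k,\qquad \lambda(t)=\frac1{1-t},\qquad \eta(t)=\frac{F'(t)}{F(t)}.
\]
Then $\Pr[a_e\le t]=F(t)$, and $(a_e,b_e)$ has density $k(k-1)(b-a)^{k-2}$ on $a<b$. An element with $j$ appearances left appears at rate $j\lambda(t)$.

\paragraph{Greedy.}
Write $r(Y\mid A)=r(Y\cup A)-r(A)$. A \emph{prefix} is a set consisting of the $i$ heaviest elements of $E$, for some $i$. The weight function is a nonnegative combination of indicators of prefixes. Hence a random set $A$ has expected weight at least $\gamma\cdot\OPT$ whenever $\E|A\cap P|\ge\gamma\, r(P)$ for every prefix $P$.

For independent $A$, let $J(S,A)$ be the set of elements that Greedy adds to $A$ when it scans $S\setminus A$ from heaviest to lightest. For a prefix $P$ we have $|J(S,A)\cap P|=r(S\cap P\mid A)$. We use two further standard facts, stated with $J=J(S,A)$.
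\begin{enumerate}[label=(J\arabic*),noitemsep]
\item If $g\notin S\cup A$, then $J(S+g,A)$ is $J$, or $J+g$, or $J+g-f$ for some $f\in J$.
\item If $g\in J$, then $A+g$ is feasible and $J(S,A+g)=J-g$.
\end{enumerate}

\section{The Returning Secretary}\label{sec:one}

We first describe the single-secretary problem in the form that the matroid algorithm needs.

\subsection{The Optimal Rule}

Define $W$ and $y$ on $(0,1]$ by
\begin{equation}\label{eq:W}
W(t)=\int_t^1k(b-t)^{k-1}y(b)\,db,\qquad y(t)=\max\Bigl\{0,\,1-\frac{W(t)}{F(t)}\Bigr\}.
\end{equation}
On each interval $[\delta,1]$ this is a Volterra equation with a Lipschitz integrand, so it has a unique continuous solution. We have $0\le y\le1$. The function $W$ is nonincreasing, with $W(1)=0$ and $W(0^+)>0$, so $y$ is nondecreasing. There is a unique $\mu\in(0,1)$ with $W(\mu)=F(\mu)$, and $y=0$ on $(0,\mu]$. For any element $e$,
\begin{equation}\label{eq:dual}
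W(t)=\E\bigl[y(b_e)\one[a_e>t]\bigr],\qquad\text{and}\qquad yF+W\ge F\ \text{ with equality on }[\mu,1].
\end{equation}
We set $\gamma_k=W(0^+)=\E\,y(b_e)$.

Consider the rule that waits until time $\mu$ and then hires the first secretary who leaves while being the best so far. With many secretaries, let $x_j(t)$ be the probability that nobody is hired by time $t$ and the best secretary so far has $j$ appearances left. This interpretation is only motivation. Formally, $x_0,\dots,x_{k-1}$ are defined on $[\mu,1)$ by $x_j(\mu)=\binom kj(1-\mu)^j\mu^{k-j}/F(\mu)$ and
\begin{equation}\label{eq:x}
x_j'=\eta\bigl(x\one[j=k-1]-x_j\bigr)+\lambda\bigl((j+1)x_{j+1}\one[1\le j\le k-2]-jx_j\bigr),\qquad x=\sum_{j}x_j .
\end{equation}
The initial values are positive and the off-diagonal coefficients are nonnegative, so every $x_j$ stays positive. Put
\[
\pi_j=x_j/x,\qquad \kappa=\lambda\pi_1 .
\]
Summing \eqref{eq:x} gives $x'=-\kappa x$, with $x(\mu)=1$. We set $x=1$ on $[0,\mu]$.

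\begin{lemma}\label{lem:value}
$\int_\mu^1\kappa xF\,dt=\gamma_k$.
\end{lemma}

\begin{proof}
For $1\le j\le k-1$ we have
\[
F(t)x_j(t)=\int_0^tk\binom{k-1}{j}(1-t)^j(t-a)^{k-1-j}x(a)\,da .
\]
Indeed, the two sides agree at $\mu$ and satisfy the same triangular linear system. Taking $j=1$ gives $\kappa(t)x(t)F(t)=\int_0^tk(k-1)(t-a)^{k-2}x(a)\,da$. By \eqref{eq:dual} and $\kappa x=-x'$,
\[
\int_\mu^1\kappa xF=\int_\mu^1y\,\kappa xF+\int_\mu^1\kappa xW
=\E[y(b_e)x(a_e)]+\E[y(b_e)(1-x(a_e))]=\gamma_k.\qedhere
\]
\end{proof}

If \eqref{eq:x} is started at another time in place of $\mu$, the same computation gives ``$\le\gamma_k$''. So $\mu$ is a best starting time. For $k=2$ and starting time $1-z$, we have $x_0=(1-z)^2/F$ and $x'=-\lambda(x-x_0)$, and the integral equals
\[
2z-\tfrac43z^2-\tfrac13(1-z)^2\ln(1-z^2).
\]
This is the function maximized in \cite{Var15}. Hence $\gamma_2=0.76797\ldots$ and $\mu=0.2726\ldots$.

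\subsection{No Algorithm Does Better}

The next proof combines a dual solution in the style of \cite{BJS14} with the Ramsey argument of \cite{MSM85,CDFS19}.

\begin{theorem}\label{thm:upper}
On rank-one instances with $n$ elements, no algorithm has guarantee above $\gamma_k+o(1)$ as $n\to\infty$.
\end{theorem}

\begin{proof}
Assign $n$ distinct weights to the elements in random order. Suppose first that the algorithm only compares weights. Condition on all appearance times, and number the elements by first appearance. Let $I_i$ be the event that $i$ is selected and is the best element of $L_{b_i}$, and let $p_i=\Pr[I_i]$. Put $F_n(t)=|L_t|/n$.

The event $I_i$ depends only on the algorithm's coins and the relative order within $L_{b_i}$. So the best element is selected with probability $\sum_ip_iF_n(b_i)$. The events $I_j$ with $b_j<a_i$ are disjoint, exclude $I_i$, and depend only on the coins and the relative order of the first $i-1$ elements. They are thus independent of the event that $i$ is best in $L_{b_i}$, and
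\[
|L_{b_i}|\,p_i+\sum_{j:\,b_j<a_i}p_j\le1 .
\]
Multiply by $y(b_i)/n$ and sum over $i$. With $W_n(t)=\frac1n\sum_{i:\,a_i>t}y(b_i)$, we get
\[
\sum_jp_j\bigl(y(b_j)F_n(b_j)+W_n(b_j)\bigr)\le\frac1n\sum_iy(b_i).
\]
Let $\Delta$ be the larger of $\sup|F_n-F|$ and $\sup|W_n-W|$. By \eqref{eq:dual}, $yF_n+W_n\ge F_n-3\Delta$. Since $\sum_jp_j\le1$, averaging over the times bounds the success probability by $\gamma_k+3\E\Delta$. The Glivenko--Cantelli theorem gives $\E\Delta\to0$.

Now let the algorithm be arbitrary. Fix $n$ and $0<\delta<1$, and use weights from $\{\delta^{-1},\delta^{-2},\dots\}$. Given the history, and given that nothing has been selected yet, the next action has some distribution on at most $n+1$ options. A history in which $m$ elements have been seen is described by the set of their weights and by one of finitely many patterns of labels and relative ranks. Colour each $m$-set of weights by the list of action distributions over all patterns, rounded down to multiples of $\delta$.

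Ramsey's theorem gives an infinite set of weights on which the colour depends only on $m$, for all $m\le n$. Take the $n$ weights from this set. The algorithm can then be coupled with a comparison-based one, except with probability at most $kn(n+1)\delta$. Every element other than the best weighs at most $\delta\cdot\OPT$. Let $\delta\to0$.
\end{proof}

\section{The Returning Matroid Secretary}\label{sec:matroid}

\subsection{A Reference Process}

\begin{definition}
The \emph{reference process} maintains a set $A_t$, which is empty up to time $\mu$. At time $t>\mu$, each element of $J(L_t,A_t)$ is added to $A_t$ at rate $\kappa(t)$.
\end{definition}

This process ignores all appearances but the first, so it may select an element that has left.

Its \emph{record} at time $t$ is a pair $\omega=(\tau,H)$. The \emph{stamp} $\tau_e$ is $\max\{a_e,\mu\}$ if $e\in L_t$, and $\infty$ otherwise. The list $H=((f_1,s_1),\dots,(f_m,s_m))$ contains the selected elements and their selection times, in order. For any record, write
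\[
S=\{e:\tau_e<\infty\},\qquad A=\{f_1,\dots,f_m\},\qquad J=J(S,A),
\]
and $J_s(\omega)=J(\{e:\tau_e\le s\},\{f_i:s_i<s\})$. Given the stamps, the list $H$ has density
\begin{equation}\label{eq:lik}
\Lambda_t(\omega)=\prod_{i=1}^m\Bigl(\kappa(s_i)\,\one[f_i\in J_{s_i}(\omega)]\Bigr)\cdot\exp\Bigl(-\int_\mu^t\kappa(s)\,|J_s(\omega)|\,ds\Bigr)
\end{equation}
with respect to $ds_1\cdots ds_m$. Here $\Lambda_t=0$ as soon as one indicator vanishes.

Let $\nu_t$ be the law of $\max\{a_e,\mu\}$ conditioned on $a_e\le t$. The stamps are independent, each with law $F(t)\nu_t+(1-F(t))\delta_\infty$. Together with \eqref{eq:lik}, this specifies the law $\rho_t$ of the record.

Let $\omega^{g\leftarrow u}$ be $\omega$ with $\tau_g$ changed to $u$. For $g\notin S\cup A$ and $u\in[\mu,t]$, define
\[
\theta_t(\omega,g,u)=\Lambda_t(\omega^{g\leftarrow u})/\Lambda_t(\omega),\qquad\text{with }0/0=0 .
\]
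Claim~\ref{cl:mono} below shows that this is a probability.

\subsection{The Algorithm}

The algorithm keeps a record $\omega$ of its own. The set $S$ is the true set of elements seen and $A$ is the true selected set, but the stamps need not be the true arrival times. The algorithm also keeps a \emph{counter} $\sigma_g\in\{0,\dots,k-1\}$ for each $g\in J$. A counter is discarded when its element leaves $J$.

\begin{algo}[Returning matroid secretary]\label{alg:main}
Select nothing until time $\mu$. At that time, give every element seen the stamp $\mu$, and for $g\in J$ let $\sigma_g$ be its number of remaining appearances. At time $t>\mu$, act as follows.
\begin{enumerate}
\item \emph{An element $g$ appears for the first time.} If $g\notin J(S+g,A)$, set $\tau_g=t$. Otherwise draw $u$ from $\nu_t$, and
\begin{itemize}[noitemsep]
\item with probability $\theta_t(\omega,g,u)$, set $\tau_g=u$ and $\sigma_g=k-1$;
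\item with the remaining probability, set $\tau_g=t$ and draw $\sigma_g$ from $\pi(t)$.
\end{itemize}
\item \emph{An element $g\in J$ reappears}, with $d$ appearances left including this one. With probability $\sigma_g/d$, decrease $\sigma_g$ by one. If it drops from $1$ to $0$, select $g$ and append $(g,t)$ to $H$.
\item \emph{Between appearances}, each $g\in J$ has its stamp reset to the current time at rate $\eta(t)$.
\end{enumerate}
\end{algo}

A counter never exceeds the number of remaining appearances, so Step~2 is well defined. An element is selected only while it is appearing, and (J2) keeps $A$ independent. An element whose counter starts at $0$ is never selected, but it stays in $J$ until it is displaced.

The set $J_s(\omega)$ changes at most $2n$ times as $s$ varies, so $\theta_t$ is determined by $O(n)$ runs of Greedy and values of $x$. In total the algorithm makes $O(n^3)$ independence queries. The functions $F$ and $x_j$ depend only on $k$.

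\begin{theorem}\label{thm:matroid}
The output $A$ of Algorithm~\ref{alg:main} satisfies $\E|A\cap P|\ge\gamma_k\,r(P)$ for every prefix $P$. In particular, the algorithm has guarantee $\gamma_k$.
\end{theorem}

The proof uses three claims about the reference process, and a lemma showing that the algorithm reproduces it.

\begin{claim}\label{cl:ref}
The final set $A_1$ of the reference process satisfies $\E|A_1\cap P|\ge\gamma_k\,r(P)$ for every prefix $P$.
\end{claim}

\begin{proof}
Condition on all the times $a_e$, and fix $Y\subseteq E$. Adding $g\in J$ to $A$ lowers $r(Y\mid A)$ by one if $g\in\spn(A\cup Y)$, and leaves it unchanged otherwise. Since $A\cup J$ is independent, at most $r(Y\mid A)$ elements of $J$ lie in $\spn(A\cup Y)$. Therefore
\[
\frac d{dt}\E\,r(Y\mid A_t)\ge-\kappa(t)\,\E\,r(Y\mid A_t),
\]
which gives $\E\,r(Y\mid A_t)\ge x(t)r(Y)$.

Under our conditioning $L_t\cap P$ is a fixed set, so we may use it as $Y$. At time $t$, the quantity $|A_t\cap P|$ grows at rate $\kappa(t)|J\cap P|=\kappa(t)\,r(L_t\cap P\mid A_t)$. Its expected rate is thus at least $\kappa(t)x(t)r(L_t\cap P)$. Now remove the conditioning. Each element of a basis of $P$ is in $L_t$ with probability $F(t)$, so $\E\,r(L_t\cap P)\ge F(t)r(P)$. Integrate over $t$ and apply Lemma~\ref{lem:value}.
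\end{proof}

\begin{claim}\label{cl:mono}
If $g\notin S\cup A$ and $u\in[\mu,t]$, then $\Lambda_t(\omega^{g\leftarrow u})\le\Lambda_t(\omega)$.
\end{claim}

\begin{proof}
We may assume that the left side is positive. By (J1), for every $s$,
\[
J_s(\omega^{g\leftarrow u})-g\subseteq J_s(\omega)\qquad\text{and}\qquad|J_s(\omega^{g\leftarrow u})|\ge|J_s(\omega)|.
\]
No $f_i$ equals $g$, so the inclusion shows that all indicators in \eqref{eq:lik} equal one for $\omega$ as well. The second relation compares the exponentials.
\end{proof}

The next claim says that backdating in Step~1 enters each record at exactly the rate at which Step~3 leaves it.

\begin{claim}\label{cl:bal}
For every $g\in E$ and every bounded measurable function $\chi$ of the record,
\begin{multline*}
k\lambda(t)\int\rho_t(d\omega)\,\one[g\notin S,\ g\in J(S+g,A)]\int\nu_t(du)\,\theta_t(\omega,g,u)\,\chi(\omega^{g\leftarrow u})\\
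=\eta(t)\int\rho_t(d\omega)\,\one[g\in J]\,\chi(\omega).
\end{multline*}
\end{claim}

\begin{proof}
Fix $H$ and all stamps other than $\tau_g$, and let $\omega$ be the corresponding record with $\tau_g=\infty$. Both sides get no contribution unless $g\in J(S+g,A)$. In that case the left side contributes
\[
k\lambda(1-F)\int\nu_t(du)\,\Lambda_t(\omega)\,\theta_t(\omega,g,u)\,\chi(\omega^{g\leftarrow u}),
\]
and the right side contributes $\eta F\int\nu_t(du)\,\Lambda_t(\omega^{g\leftarrow u})\,\chi(\omega^{g\leftarrow u})$. These are equal. Indeed, $k\lambda(1-F)=F'=\eta F$, and $\Lambda_t(\omega)\theta_t(\omega,g,u)=\Lambda_t(\omega^{g\leftarrow u})$, even when $\Lambda_t(\omega)=0$, by Claim~\ref{cl:mono}.
\end{proof}

\begin{lemma}\label{lem:sim}
At every time $t\in[\mu,1)$, the record of Algorithm~\ref{alg:main} has law $\rho_t$. Given the record, the counters $(\sigma_g)_{g\in J}$ are independent, each with law $\pi(t)$.
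\end{lemma}

\begin{proof}
The statement holds at time $\mu$. Given $L_\mu$, the numbers of remaining appearances of its elements are independent with law $\pi(\mu)$.

In Step~2, a counter decreases at rate $d\lambda\cdot\sigma_g/d=\sigma_g\lambda$, which does not depend on $d$. So $(\omega,\sigma)$ is a Markov jump process; let $\mathcal G_t$ be its generator. Its rates are bounded on each interval $[\mu,1-\delta]$. By Gronwall's inequality in total variation, its forward equation has a unique solution. It suffices to show that the claimed law solves this equation.

Fix a bounded measurable function $\psi(\omega,\sigma)$. Let $\bpsi(\omega)$ be its average over independent counters with law $\pi(t)$. For $g\in J$, let $\psi^{g,j}(\omega)$ be the same average with $\sigma_g$ fixed to $j$. Write $\omega+g$ for $\omega$ with $(g,t)$ appended to $H$. The generator of the reference process acts by
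\[
\mathcal R_t\bpsi(\omega)=k\lambda\sum_{g\notin S}\bigl(\bpsi(\omega^{g\leftarrow t})-\bpsi(\omega)\bigr)+\kappa\sum_{g\in J}\bigl(\bpsi(\omega+g)-\bpsi(\omega)\bigr).
\]
Under the claimed law, the expectation of $\psi$ has time derivative $\int(\mathcal R_t\bpsi+\partial_t\bpsi)\,d\rho_t$. We must show that this equals the expectation of $\mathcal G_t\psi$ under the claimed law.

We have $\partial_t\bpsi=\sum_{g\in J}\sum_j\pi_j'\psi^{g,j}$ and $\pi_j'=x_j'/x+\kappa\pi_j$. So \eqref{eq:x} gives
\begin{equation}\label{eq:dt}
\partial_t\bpsi=\sum_{g\in J}\Bigl[\eta\bigl(\psi^{g,k-1}-\bpsi\bigr)+D_g+\kappa\bigl(\bpsi-\psi^{g,1}\bigr)\Bigr],
\qquad D_g=\lambda\sum_{j=2}^{k-1}j\pi_j\bigl(\psi^{g,j-1}-\psi^{g,j}\bigr).
\end{equation}
We now average the contribution of each step to $\mathcal G_t\psi$ over the counters.

\emph{Step 1.} By (J1), every element of the new set $J$ other than $g$ already has a counter. The contribution is therefore the first sum in $\mathcal R_t\bpsi$, plus
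\[
k\lambda\sum_{g\notin S:\ g\in J(S+g,A)}\int\nu_t(du)\,\theta_t(\omega,g,u)\bigl(\psi^{g,k-1}(\omega^{g\leftarrow u})-\bpsi(\omega^{g\leftarrow t})\bigr).
\]
Apply Claim~\ref{cl:bal} with $\chi(\omega)=\psi^{g,k-1}(\omega)-\bpsi(\omega^{g\leftarrow t})$. It shows that this extra term has the same $\rho_t$-integral as
\begin{equation}\label{eq:s1}
\eta\sum_{g\in J}\bigl(\psi^{g,k-1}(\omega)-\bpsi(\omega^{g\leftarrow t})\bigr).
\end{equation}

\emph{Step 2.} By (J2) and $\kappa=\lambda\pi_1$, the contribution is
\begin{equation}\label{eq:s2}
\sum_{g\in J}\Bigl[D_g+\kappa\bigl(\bpsi(\omega+g)-\psi^{g,1}(\omega)\bigr)\Bigr].
\end{equation}

\emph{Step 3.} A reset changes neither $J$ nor the counters, so the contribution is
\begin{equation}\label{eq:s3}
\eta\sum_{g\in J}\bigl(\bpsi(\omega^{g\leftarrow t})-\bpsi(\omega)\bigr).
\end{equation}

The sum of \eqref{eq:s1}, \eqref{eq:s2} and \eqref{eq:s3} equals \eqref{eq:dt} plus the second sum in $\mathcal R_t\bpsi$. This is the required identity.
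\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
Let $t\to1$ in Lemma~\ref{lem:sim}. The output of the algorithm has the same law as $A_1$, so Claim~\ref{cl:ref} applies to it.
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:matroid}, with Lemma~\ref{lem:large} in the appendix, prove Theorem~\ref{thm:main}.

\section{Returning Bipartite Edge-Weighted Matching}\label{sec:matching}

Let $E$ now be the left side of a bipartite graph whose right side is known. A left vertex reveals its weighted edges when it first appears. There are two versions of the problem, depending on when an accepted vertex must be told its partner.

\subsection{Edges Fixed at the End}

Suppose that acceptance is only a promise that the vertex will be matched. The value $v(A)$ of an accepted set is then the maximum weight of a matching that covers exactly the left vertices in $A$, or $-\infty$ if there is none.

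A function $v:2^E\to\mathbb R\cup\{-\infty\}$ with $v(\emptyset)=0$ is \emph{$M^\natural$-concave} \cite{Mur03} if, for all $X,Y\subseteq E$ and $g\in X\setminus Y$,
\begin{equation}\label{eq:exch}
v(X)+v(Y)\le v(X-g+f)+v(Y+g-f)
\end{equation}
holds for some $f\in Y\setminus X$, or with $f$ omitted. This is the gross substitutes condition. Weighted matroids satisfy it. So does the matching value, as one sees by switching along the alternating path that starts at $g$.

Applying \eqref{eq:exch} with $Y\subseteq X-g$ shows that subsets of a set of finite value have finite value, and that $v$ has decreasing marginal values on such sets.

Redefine $J(S,A)$ as the set $T\subseteq S\setminus A$ that maximizes $v(A\cup T)$. Ties are broken by a fixed infinitesimal additive perturbation, which preserves \eqref{eq:exch}. The algorithm evaluates $v$ only on sets of elements it has seen.

\begin{theorem}\label{thm:gs}
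With this definition of $J$, Algorithm~\ref{alg:main} has guarantee $\gamma_k$ for every $M^\natural$-concave objective. This is optimal.
\end{theorem}

Write $V_Y(A)=\max_{T\subseteq Y}v(A\cup T)$. The following claim replaces the rank count in Claim~\ref{cl:ref}.

\begin{claim}\label{cl:gs}
If $J=J(S,A)$ and $Y\subseteq E$, then $\sum_{g\in J}\bigl(V_Y(A+g)-V_Y(A)\bigr)\ge v(A\cup J)-V_Y(A)$.
\end{claim}

\begin{proof}
Let $X$ attain $V_Y(A)$, so that $A\subseteq X\subseteq A\cup Y$. The terms with $g\in X$ are zero. Start with $Z=A\cup J$ and treat the elements $g\in J\setminus X$ in turn. By \eqref{eq:exch}, for some $f\in X\setminus Z$ or with $f$ omitted,
\[
v(Z)+V_Y(A)\le v(Z-g+f)+v(X+g-f)\le v(Z-g+f)+V_Y(A+g).
\]
Replace $Z$ by $Z-g+f$. At the end $A\subseteq Z\subseteq X$, so $v(Z)\le V_Y(A)$. Summing the inequalities proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gs}]
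Property (J2) is immediate. For (J1), let $X=A\cup J(S+g,A)$ and $Y=A\cup J(S,A)$. If $g\notin X$, then $X=Y$. Otherwise apply \eqref{eq:exch}. The set $X-g+f$ competes with $Y$, and $Y+g-f$ competes with $X$. Optimality and uniqueness force $X=Y+g-f$, which is (J1). Lemma~\ref{lem:sim} used only (J1) and (J2), so it remains to analyze the reference process.

Condition on the times $a_e$, and put $N(t)=\E V_{L_t}(A_t)=\E\,v(A_t\cup J(L_t,A_t))$. For fixed $Y$, Claim~\ref{cl:gs} gives $\frac d{dt}\E V_Y(A_t)\ge\kappa\bigl(N-\E V_Y(A_t)\bigr)$. Hence
\[
\E V_Y(A_t)\ge x(t)V_Y(\emptyset)+G(t),\qquad\text{where }G(t)=x(t)\int_\mu^t\frac{\kappa(s)N(s)}{x(s)}\,ds .
\]
Taking $Y=L_t$ gives $G'=\kappa(N-G)\ge\kappa x\,V_{L_t}(\emptyset)$. Taking $Y=\emptyset$ gives $\E\,v(A_t)\ge G(t)$.

Now remove the conditioning. If $O$ is an optimal set, decreasing marginal values give $\E V_{L_t}(\emptyset)\ge\E\,v(O\cap L_t)\ge F(t)v(O)$. Lemma~\ref{lem:value} yields the guarantee, and Theorem~\ref{thm:upper} yields optimality.
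\end{proof}

\subsection{Edges Fixed Online}

In the version of \cite{Var15,HW18}, a vertex must receive its partner by its last appearance. Hoefer and Wilhelmi obtain a guarantee of at least $1-2^{1-k}$. We show that this loss has the right order.

\begin{theorem}\label{thm:hard}
When edges are fixed online, no algorithm has guarantee above $1-2^{-k}/10$ for all $n$. For $k\ge6$, this is less than $\gamma_k$.
\end{theorem}

\begin{proof}
Choose a uniformly random directed Hamiltonian cycle on $n$ right vertices. Assign its links to the $n$ left vertices at random, and join each left vertex to both ends of its link with weight $1$. The direction is not revealed, and $\OPT=n$.

Call a left vertex \emph{finished} if all its appearances precede time $1/2$, and \emph{unseen} if none does. Each has probability $\delta=2^{-k}$. Condition on the history up to time $1/2$, and suppose some vertex is unseen. The links seen so far form disjoint paths. Given the cyclic order of these paths, their directions are independent and uniform.

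Suppose $m$ paths contain a finished vertex. Choose one finished vertex from each, and let $m'$ of the chosen vertices be matched. If $m'\ge2$, consider two of these $m'$ vertices that are consecutive on the cycle. With probability $1/4$, both took the end of their link that faces the arc between them. The $j$ left vertices inside that arc then have only $j-1$ right vertices available. The arcs are disjoint, so the expected number of unmatched left vertices is at least
\[
\max\{m-m',\,(m'-1)/4\}\ge(m-1)/5 .
\]

Set $m=0$ if no vertex is unseen. Then $m$ counts the finished vertices for which the next finished or unseen vertex along the cycle is unseen. So $\E m=n\delta/2-o(n)$, which proves the bound.

For $k=6$ we have $1/924+2/18564<1/640$. Both $\binom{2k}k$ and $\binom{3k}k$ at least double when $k$ grows by one, so the last assertion follows from Lemma~\ref{lem:large}.
\end{proof}

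For $k=2$, call a left vertex \emph{waiting} between its two appearances.

\begin{algo}[Returning matching, $k=2$]\label{alg:match}
Match nothing before time $0.3$. From then on, maintain a maximum-weight matching between the waiting vertices and the free right vertices. When a vertex appears for the second time, give it its edge in this matching, if it has one.
\end{algo}

\begin{theorem}\label{thm:061}
Algorithm~\ref{alg:match} has guarantee $0.61$ for every $n$.
\end{theorem}

\begin{proof}
Normalize $\OPT=1$ and put $s=(1-t)/0.7$. Fix an edge $(\ell,\ell^*)$ of an optimal matching. Let $p(t)$ be the probability that $\ell$ has not appeared and $\ell^*$ is free. Let $q(t)$ be the probability that $\ell$ is waiting and $\ell^*$ is free. A free right vertex is taken at rate at most $\lambda$, so
\[
p'\ge-3\lambda p,\qquad q'\ge2\lambda p-2\lambda q,\qquad p(0.3)=0.49,\qquad q(0.3)=0.42 .
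\]
Hence $p\ge0.49s^3$ and $q\ge1.4s^2-0.98s^3$. The best matching of the vertices that have not left into the free right vertices therefore has expected weight at least $Z=1.4s^2-0.49s^3$.

Let $Q(t)$ be the expected weight of the maintained matching, so that $Q(0.3)\ge0.42$. The algorithm earns $\int_{0.3}^1\lambda Q\,dt$. Second appearances lower $Q$ at rate $\lambda Q$. The weight of a maximum matching is a monotone submodular function of the set of left vertices. So first appearances raise $Q$ at rate at least $2\lambda\max\{0,Z-Q\}$.

For $s\ge0.6$ we use $Q'\ge2\lambda Z-3\lambda Q$, which gives
\[
Q\ge Q_0(s)=2.8s^2-2.38s^3+0.98s^3\ln s .
\]
For $s\le0.6$ we use $Q'\ge-\lambda Q$, which gives $Q\ge Q_0(0.6)\,s/0.6$. Since $\lambda\,dt=-ds/s$, the algorithm earns at least
\[
\int_{0.6}^1\frac{Q_0(s)}{s}\,ds+Q_0(0.6)>0.2246+0.3857>0.61 .\qedhere
\]
\end{proof}

\appendix

\section{The No Waiting Case}\label{app:nowait}

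Let $k=2$, let $X$ be the set of elements that have appeared exactly once, and let $A$ be the selected set. When $g\in X$ appears again, select it if and only if $g\in J(X,A)$. This rule is deterministic and uses neither $n$ nor the times.

\begin{theorem}
This rule has guarantee $2/3$ in every matroid.
\end{theorem}

\begin{proof}
Fix a prefix $P$, and let $U$ be the set of its elements that have not yet appeared. Put
\[
B=A\cup(X\cap P),\qquad N=|A\cap P|+r(X\cap P\mid A),\qquad Z=r(U\mid B).
\]
A second appearance of $g\in P$ changes neither $N$ nor $Z$. Indeed, either $g$ is selected, or it is spanned by $A$ and the heavier elements of $X$.

Selecting $g\notin P$ leaves $N$ unchanged, because $g\notin\spn(B)$. It lowers $Z$ by one only if $g\in\spn(B\cup U)$. The set $J(X,A)\setminus P$ is independent after contracting $B$, so there are at most $Z$ such elements. Each appears at rate $\lambda$.

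A first appearance of $g\in U\setminus\spn(B)$ raises $N$ by one and lowers $Z$ by one. There are at least $Z$ such elements, and each appears at rate $2\lambda$. No other event changes $N$ or $Z$.

The drift of $N+\frac23Z$ is therefore at least $\frac13\cdot2\lambda Z-\frac23\lambda Z=0$. This quantity starts at $\frac23r(P)$ and ends at $|A\cap P|$.
\end{proof}

\section{Many Returns}\label{app:large}

\begin{lemma}\label{lem:large}
For every $k\ge2$, $\binom{2k}{k}^{-1}\le1-\gamma_k\le\binom{2k}{k}^{-1}+2\binom{3k}{k}^{-1}$.
\end{lemma}

\begin{proof}
Let $q=(1-t)^k=1-F(t)$ and $z=1-y(t)=\min\{1,W(t)/(1-q)\}$. Since $y$ is nondecreasing and at most $1$, equation \eqref{eq:W} gives $q(1-z)\le W(t)\le q$. Consequently
\[
q\le z\le\min\Bigl\{1,\frac q{1-q}\Bigr\}\le q+2q^2 .
\]
Finally, $1-\gamma_k=\int_0^1kt^{k-1}z\,dt$, and $\int_0^1kt^{k-1}(1-t)^m\,dt=\binom{m+k}{k}^{-1}$.
\end{proof}

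\end{document}
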